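\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{define}{Definition}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Maximal nodal deficiency: manifolds whose eigenfunctions all have two nodal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is natural to expect that a Riemannian manifold always carries eigenfunctions with arbitrarily many nodal domains. We show that this fails for two classical eigenvalue problems. In every even dimension $d\geq4$ we construct a smooth compact manifold on which every nonconstant Steklov eigenfunction has exactly two nodal domains, and a smooth complete manifold of finite volume, with at least as many eigenvalues as Weyl's law predicts, on which every nonconstant square-integrable Laplace eigenfunction has exactly two nodal domains. On a closed manifold we obtain the same conclusion for all Laplace eigenfunctions outside one explicit sequence of functions of a single variable.
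\end{abstract}

\section{Introduction}

Let $(M,g)$ be a compact, connected Riemannian manifold. We write $0=\lambda_1<\lambda_2\leq\cdots$ for the eigenvalues, and $\phi_1,\phi_2,\ldots$ for real eigenfunctions, either of the Laplacian, if $M$ is closed, or of the Steklov problem
\[
	\Delta\phi=0 \ \text{ in } M,\qquad \p_n\phi=\lambda\phi\ \text{ on }\p M,
\]
if $M$ has a boundary. The latter are the harmonic extensions of the eigenfunctions of the Dirichlet-to-Neumann map. The \emph{nodal count} $\nu(\phi)$ is the number of components of $\{\phi\neq0\}$ in the interior of $M$. Courant's bound $\nu(\phi_k)\leq k$ holds for both problems \cite{CH,GP}, and nonconstant eigenfunctions change sign. The \emph{nodal deficiency} $\delta(\phi_k)=k-\nu(\phi_k)$ therefore satisfies
\begin{equation}\label{range}
	0\leq\delta(\phi_k)\leq k-2,\qquad k\geq2 .
\end{equation}

For the Laplacian, the deficiency is the Morse index of an energy on partitions \cite{BKS}, and can be computed from a two-sided Dirichlet-to-Neumann map on the nodal set \cite{CJM}. Berkolaiko, Cox and Marzuola \cite{BCM} interpreted it as the number of lower eigenvalues that are pushed past $\lambda_k$ when a growing delta potential is placed on the nodal set, and asked which eigenvalues these are. Pleijel's theorem \cite{P} shows that the lower bound in \eqref{range} is attained only finitely often on a planar domain. Much less is known about the upper bound, where all but one of the lower eigenvalues are pushed past. Hoffmann-Ostenhof \cite{HO} asked whether one always has $\limsup_k\nu(\phi_k)=\infty$, and this has been proved for certain surfaces with symmetry, see for instance \cite{JZ16}. We study the strongest way in which it could fail: {\it can every nonconstant eigenfunction of a manifold have exactly two nodal domains?}

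The known examples stop short of this. Stern and Lewy found sequences of eigenfunctions with two nodal domains on the square and the sphere \cite{CH,L}, and Jung and Zelditch found an entire eigenbasis of this kind on a flat $3$-torus \cite{JZ20}. These are special elements of large eigenspaces, and the same manifolds have other eigenfunctions with arbitrarily many nodal domains. The closest result to ours is due to Jung and Zelditch \cite{JZ20,JZ22} and to Cianci, Judge, Lin and Sutton \cite{CJLS}. They proved that on suitable nontrivial circle bundles, with a generic invariant metric, every \emph{non-invariant} Laplace eigenfunction has two nodal domains. The invariant eigenfunctions, which come from a base of dimension at least two, are left uncontrolled. For the Steklov problem, Enciso, Pistoia and Provenzano \cite{EPP} can prescribe the nodal behavior of finitely many eigenfunctions.

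Our main result, Theorem \ref{thm:main} in Section \ref{sec:count}, gives the following smooth examples in every even dimension $d\geq4$.
\begin{itemize}
\item[(S)] A compact manifold with connected boundary on which every nonconstant Steklov eigenfunction has exactly two nodal domains.
\item[(F)] A complete manifold of finite volume, with infinitely many Laplace eigenvalues, on which every nonconstant $L^2$ eigenfunction has exactly two nodal domains.
\item[(C)] A closed manifold on which every nonconstant Laplace eigenfunction has exactly two nodal domains, except for one explicit sequence, which accounts for $O(k^{1/d})$ of the first $k$ eigenvalues.
\end{itemize}
No choice of basis is involved in these statements. Thus the analogue of Hoffmann-Ostenhof's question has a negative answer for the Steklov problem and for manifolds of finite volume. To our knowledge, (S) and (F) are the first manifolds with infinitely many eigenvalues on which the nodal count is bounded over all eigenfunctions. We do not settle the question for the Laplacian on closed manifolds: the exceptional sequence in (C) has unbounded nodal count.

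The new mechanism can be seen on $T^2\times[-1,1]$, with a metric $dt^2+G_t$ in which each $G_t$ is flat. A separated eigenfunction $a(t)\cos(\xi\cdot x)$ has parallel slabs as nodal domains, and there are many of them when $\xi$ is a large multiple of a lattice vector. Now let $A$ be the rotation by $\pi/2$, suppose that $(x,t)\mapsto(Ax,-t)$ is an isometry, and pass to the quotient. The eigenfunctions that survive are
\begin{equation}\label{crossed}
	u(x,t)=a(t)\cos(\xi\cdot x)+a(-t)\cos(A\xi\cdot x).
\end{equation}
Where $|a(t)|>|a(-t)|$ the set $\{u>0\}$ consists of slabs in one direction, and where $|a(t)|<|a(-t)|$ it consists of slabs in the perpendicular direction. The two families cross, as on either side of Scherk's doubly periodic surface, and this joins them into a single nodal domain. Since the isometry reverses $t$, it places no constraint on $G_t$ for $t>0$. This leaves enough freedom to make the spectrum simple, so that every eigenfunction with $\xi\ne0$ has the form \eqref{crossed}.

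The quotient is only an orbifold. We therefore take it as the base of a smooth circle fibration, and treat the additional eigenfunctions by the method of \cite{JZ20,CJLS}. Their genericity theorems do not apply directly, since our circle action is not free, our eigenvalue problems are different, and the metric on the base must not be disturbed. We prove what is needed by varying only the connection, in one small ball. The eigenfunctions that remain are functions of $t$ alone, and in cases (S) and (F) they are constant.

Section \ref{sec:construction} describes the manifolds. Sections \ref{sec:1d} and \ref{sec:circle} treat the invariant and the non-invariant eigenfunctions, and Section \ref{sec:count} combines the two.

\section{The construction}\label{sec:construction}

Let $d=2r+2$ with $r\geq1$, and let $T=\bbR^{2r}/\bbZ^{2r}$. Let $A$ be the rotation by $\pi/2$ in each of the planes $(x_{2i-1},x_{2i})$, so that $A^2=-I$ and $Ax\perp x$, and put $\omega(x,y)=Ax\cdot y$. Define $N$ as the quotient of $\bbR^{2r}\times(\bbR/2\pi\bbZ)$ by the action
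\[
	(x,\theta)\mapsto\big(x+n,\ \theta-2\pi\omega(n,x)\big),\qquad n\in\bbZ^{2r}.
\]
This is a circle bundle over $T$. The one-form $\eta=d\theta+2\pi\omega(x,dx)$ descends to $N$, and $d\eta=4\pi\sum_i dx_{2i-1}\wedge dx_{2i}$.

We treat the three cases together. Each is specified by a one-dimensional manifold $J$, two even functions $w$ and $p$ on $J$, and a constant $\kappa$:
\[
\begin{array}{llllll}
	\text{(S)} & J=[-1,1], & w=1, & p=1, & \kappa=0 & \text{(Steklov problem)},\\
	\text{(F)} & J=\bbR, & w=(\cosh t)^{-2}, & p=(\cosh t)^{1/r}, & \kappa=1 & \text{(Laplacian on $L^2$)},\\
	\text{(C)} & J=\bbR/2\pi\bbZ, & w=1, & p=1, & \kappa=1 & \text{(Laplacian)}.
\end{array}
\]
In each case an eigenfunction satisfies $-\Delta u=\kappa\lambda u$ in the interior.

The map
\[
	\rho(x,\theta,t)=(Ax,\ \theta+\pi/2,\ -t)
\]
is a diffeomorphism of $N\times J$ of order four, and it preserves $\eta$. Its square can only preserve a fiber over a point $x=n/2$ with $n\in\bbZ^{2r}$, and it rotates such a fiber by $\pi$, because $\omega(n,n)=0$. Hence $\rho$ generates a free action, and
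\[
	M=(N\times J)/\langle\rho\rangle
\]
is a smooth, connected (non-orientable) manifold of dimension $d$. We identify functions on $M$ with $\rho$-invariant functions on $N\times J$, and write $M^\circ$ for the interior of $M$. Rotation in $\theta$ defines a circle action on $M$. It is free outside the set $E=\{2x=0\text{ in }T\}$, which is a closed submanifold of codimension $2r$.

The metric depends on two parameters. The first is a smooth family $B=(B_t)_{t\in J}$ of symmetric $2r\times2r$ matrices, uniformly positive, with each derivative bounded, and such that
\begin{equation}\label{flip}
	B_{-t}=AB_tA^{-1}.
\end{equation}
The second is a smooth real one-form $\alpha$, compactly supported in the interior of $T\times J$ and invariant under $(x,t)\mapsto(Ax,-t)$. With $P_t=p(t)B_t$ and $f=w\sqrt{\det P_t}$, we set
\begin{equation}\label{metric}
	g=dt^2+P_t^{-1}dx\cdot dx+f^2(\eta+\alpha)^2 .
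\end{equation}
This is $\rho$-invariant by \eqref{flip}, and it is invariant under the circle action. The choice of $f$ makes the volume element equal to $w\,dt\,dx\,d\theta$, and the boundary measure in case (S) equal to $dx\,d\theta$, for all $B$ and $\alpha$. In case (S) the boundary is $N/\langle\rho^2\rangle$, which is connected. In case (F) the volume is finite, and $g$ is complete because $|t|$ is proper and $|dt|=1$.

Let $Q(u,v)=\int_M\langle du,d\bar v\rangle$. Let $(u,v)_0$ be the inner product of $L^2(\p M)$ in case (S), and of $L^2(M)$ otherwise. The eigenvalue problem is then
\begin{equation}\label{weak}
	Q(u,v)=\lambda(u,v)_0\qquad\text{for all }v\in H^1(M).
\end{equation}
It splits over the spaces $\cH_m\subset H^1(M;\bbC)$ of functions of \emph{weight} $m\in\bbZ$, meaning that $\p_\theta u=imu$. Complex conjugation exchanges $\cH_m$ and $\cH_{-m}$.

A function in $\cH_0$ is a function of $(x,t)$, and $Q(u,u)$ is the integral of $|\p_tu|^2+P_t\nabla_xu\cdot\nabla_x\bar u$. In particular, the problem on $\cH_0$ does not involve $\alpha$. We expand $u=\sum_\xi u_\xi(t)e^{i\xi\cdot x}$ over $\xi\in2\pi\bbZ^{2r}$. Invariance under $\rho$ means that $u_{A\xi}(t)=u_\xi(-t)$, and so $u_{-\xi}=u_\xi$. If $u$ is an eigenfunction, each $a=u_\xi$ solves
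\begin{equation}\label{ode}
	-w^{-1}(wa')'+q_\xi a=\kappa\lambda a,\qquad q_\xi(t)=P_t\xi\cdot\xi,
\end{equation}
with $\pm a'(\pm1)=\lambda a(\pm1)$ in case (S), and $a\in L^2(w\,dt)$ otherwise. For $\xi\neq0$ we call this problem $L_\xi$. Since $q_{A\xi}(t)=q_\xi(-t)$, the four frequencies $\pm\xi,\pm A\xi$ have the same spectrum. Their joint contribution to a real eigenfunction has the form \eqref{crossed}, with $a$ real.

The frequency $\xi=0$ gives the even functions of $t$, which we call \emph{radial}.

\begin{lemma}\label{lem:radial}
In cases {\rm(S)} and {\rm(F)} every radial eigenfunction is constant. In case {\rm(C)} the radial eigenfunctions are the multiples of $\cos nt$, $n\geq0$, with eigenvalue $n^2$.
\end{lemma}

\begin{proof}
Cases (S) and (C) are immediate from \eqref{ode}. In case (F), an eigenfunction $a$ satisfies $a''-2a'\tanh t+\lambda a=0$ and has finite energy. Then $z=a'/\cosh t$ lies in $L^2(\bbR)$, and differentiating the equation gives $z''=(1-\lambda)z$. Hence $z=0$.
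\end{proof}

For each problem $L_\xi$, and on each $\cH_m$ with $m\neq0$, the form $Q$ is coercive and $(\cdot,\cdot)_0$ is compact with respect to it. In case (F) this holds because $q_\xi$ and $m^2f^{-2}$ tend to infinity with $|t|$. Each of these problems therefore has discrete spectrum, and the following standard facts apply \cite{K}. The ordered eigenvalues depend continuously on the parameters. If $Q$ is varied analytically, with derivative $\dot Q$, an eigenvalue with eigenspace $V$ splits into analytic branches, whose derivatives are the eigenvalues of $\dot Q|_V$ with respect to $(\cdot,\cdot)_0$. The eigenfunction of a simple eigenvalue depends continuously on the parameters, and smoothly on finite-dimensional families of them. By elliptic regularity this dependence holds in $C^\infty$ on compact subsets of the interior.

\begin{define}
A property of $B$, or of $\alpha$, is said to be generic if it holds on a countable intersection of dense open subsets of the parameter space.
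\end{define}

Our parameter spaces are open subsets of Fr\'echet spaces, so generic properties hold on a dense set. We choose $B$ first and $\alpha$ afterwards.

\section{The invariant eigenfunctions}\label{sec:1d}

We begin with the geometric fact behind \eqref{crossed}.

\begin{lemma}\label{lem:cross}
Let $I$ be an open interval or a circle. Suppose $a,b\colon I\to\bbR$ are continuous and have no common zero, and that $|a|-|b|$ takes both signs. Then the set
\[
	U=\{(y_1,y_2,t)\in\bbR^2\times I:\ a(t)\cos y_1+b(t)\cos y_2>0\}
\]
is connected.
\end{lemma}

\begin{proof}
Call $(y_1,y_2,t)$ a peak if $a(t)\cos y_1=|a(t)|$ and $b(t)\cos y_2=|b(t)|$. Any point of $U$ can be joined to a peak inside $U$, with $t$ fixed, by increasing the two terms one after the other.

Let $V$ be a component of $U$. The set of $t$ for which $V$ meets $\bbR^2\times\{t\}$ is open. It is also closed. Indeed, if $(y^n,t_n)\in V$ are peaks and $t_n\to t$, the value of the function at $(y^n,s)$ is at least
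\[
	|a(t_n)|+|b(t_n)|-|a(s)-a(t_n)|-|b(s)-b(t_n)|.
\]
For large $n$ this is positive for all $s$ between $t_n$ and $t$. So $V$ contains a peak for every $t\in I$.

Choose $t_1$ with $|a(t_1)|>|b(t_1)|$. The line in the $y_2$ direction through a peak at time $t_1$ lies in $U$. Hence $V$ meets its translate by $2\pi$ in $y_2$, and so coincides with it. Using a time at which $|b|>|a|$, we see in the same way that $V$ is $2\pi$-periodic in $y_1$. The peaks at time $t_1$ all have the same value of $y_1$ modulo $2\pi$, so $V$ contains all of them. Since this is true of every component, there is only one.
\end{proof}

The next lemma provides the hypotheses of Lemma \ref{lem:cross}, and prevents different frequencies from mixing.

\begin{lemma}\label{lem:B}
For generic $B$ the following statements hold for every $\xi\neq0$.
\begin{enumerate}
\item[(i)] For every eigenfunction $a$ of $L_\xi$, the function $|a|$ is not even.
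\item[(ii)] Every eigenvalue of $L_\xi$ is simple. It is not a radial eigenvalue, and it is not an eigenvalue of $L_\zeta$ for $\zeta\notin\{0,\pm\xi,\pm A\xi\}$.
\item[(iii)] No eigenfunction of $L_\xi$ vanishes at both $t$ and $-t$, for any $t$ in the interior of $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can add to $q_\xi$ any small smooth function $h$ with compact support in the interior of $J$. To do so, add to $P_t$ the matrix
\begin{equation}\label{anyh}
	|\xi|^{-4}\big(h(t)\,\xi\otimes\xi+h(-t)\,A\xi\otimes A\xi\big),
\end{equation}
which is compatible with \eqref{flip}.

(i) By \eqref{anyh}, the set of $B$ for which $q_\xi$ is not even is open and dense. The zeros of $a$ are isolated, and away from them \eqref{ode} determines $q_\xi$ from $|a|$. So if $|a|$ were even, $q_\xi$ would be even too.

(ii) For eigenvalues with given indices these are open conditions, so we only need to prove density. An eigenspace has dimension at most two. If $a_1,a_2$ are orthonormal eigenfunctions with the same eigenvalue, we choose $h$ with $\int ha_1a_2w\,dt\neq0$, and this splits the eigenvalue. A choice of $h\geq0$, $h\not\equiv0$, moves a simple eigenvalue off the radial eigenvalues, which do not depend on $B$.

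Now suppose that a simple eigenvalue of $L_\xi$ and a simple eigenvalue of $L_\zeta$ coincide on an open set of parameters. We may assume that (i) holds there. Let $a$ and $b$ be the normalized eigenfunctions. Let $I\subset J$ be an interval disjoint from $-I$, choose any $\dot P$ compactly supported in the interior of $I$, and extend it to $-I$ by \eqref{flip}. The derivative of the first eigenvalue is a fixed multiple of $\int_I\tr(\dot P_tS_\xi(t))\,w\,dt$, where
\[
	S_\xi(t)=a(t)^2\,\xi\otimes\xi+a(-t)^2\,A\xi\otimes A\xi .
\]
The same formula, with $b$ and $\zeta$, gives the derivative of the second. It follows that $S_\xi(t)=S_\zeta(t)$ for all $t$.

By (i) there is a $t$ with $a(t)^2\neq a(-t)^2$ and $b(t)\neq0$. Then $\zeta$ is an eigenvector of $S_\zeta(t)=S_\xi(t)$ with nonzero eigenvalue, so it is parallel to $\xi$ or to $A\xi$. Replacing $\zeta$ by $A\zeta$ and $b(t)$ by $b(-t)$ if necessary, we may assume $\zeta=c\xi$. Then $a^2=c^2b^2$ identically, and \eqref{ode} gives $q_\xi=q_\zeta=c^2q_\xi$. Therefore $c=\pm1$.

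(iii) Fix a simple eigenvalue of $L_\xi$ and a compact set $K=-K$ in the interior of $J$. The condition that $a(t)^2+a(-t)^2>0$ on $K$ is open, and we show that it is dense. Let $t_1,\ldots,t_n$ be the zeros of $a$ in $K$, all of which are simple. Choose cutoff functions $\chi_i$, equal to one near $t_i$, whose supports are disjoint and contain no other zeros of $a$. Let $a_i$ solve \eqref{ode} near the support of $\chi_i$, with $a_i(t_i)=1$.

For small $\epsilon=(\epsilon_1,\ldots,\epsilon_n)$ the function $a_\epsilon=a+\sum\epsilon_i\chi_ia_i$ solves \eqref{ode} with $q_\xi$ replaced by some $q_\xi+h_\epsilon$. Here $h_\epsilon$ is supported in the union of the supports of the $\chi_i'$, where $a\neq0$, so it is smooth and tends to zero with $\epsilon$. By \eqref{anyh}, $a_\epsilon$ is the corresponding eigenfunction for a nearby $B$. The zero $t_i$ depends only on $\epsilon_i$, with nonzero derivative, and no new zeros appear in $K$. We can therefore arrange that $t_i\neq-t_j$ for all $i$ and $j$, including $i=j$. Exhausting the interior of $J$ by such sets $K$ completes the proof.
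\end{proof}

From now on we fix $B$ as in Lemma \ref{lem:B}.

\section{The non-invariant eigenfunctions}\label{sec:circle}

Let $m\geq1$. A zero of a complex function $\Phi$ is called \emph{regular} if $d\Phi$ has real rank two there. The following criterion is the mechanism found in \cite{JZ20} and simplified in \cite{CJLS}. We include a proof of the form that we need.

\begin{lemma}\label{lem:JZ}
Let $\Phi$ be a smooth function of weight $m$ on $M^\circ$. If $\Phi$ has a regular zero and $\{\Phi\neq0\}$ is connected, then $\{\re\Phi>0\}$ is connected.
\end{lemma}

\begin{proof}
By moving along its orbit, every point of $\{\re\Phi>0\}$ can be joined inside this set to a point where $\Phi$ is real and positive. Join two such points by a path $c(s)$ in $\{\Phi\neq0\}$. A small loop around the regular zero changes $\arg\Phi$ by $\pm2\pi$. After inserting such loops, we may assume that $\arg\Phi(c(s))$ has a continuous branch $\vartheta(s)$ that vanishes at both ends. Rotating each point $c(s)$ through the angle $-\vartheta(s)/m$ gives a path with the same endpoints along which $\Phi>0$.
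\end{proof}

It remains to choose $\alpha$. Fix a small open ball $O$ whose closure lies in the interior of $T\times J$, and whose four images under the powers of $(x,t)\mapsto(Ax,-t)$ have disjoint closures. Then $O\times S^1$ embeds in $M$. We consider one-forms $\alpha$ supported in $\overline O$, extended by symmetry to the other three balls, for which the curvature $F=d(\eta+\alpha)$ has no zeros on $\overline O$. They form an open set containing $\alpha=0$.

Over $O$ we write $\eta+\alpha=d\theta+\gamma$ and $\Phi=e^{im\theta}\varphi(x,t)$, and define
\[
	D\varphi=d\varphi-im\gamma\varphi,\qquad j=\im(\bar\varphi D\varphi).
\]
Then $|d\Phi|^2=|D\varphi|^2+m^2f^{-2}|\varphi|^2$. If $\alpha$ is varied in the direction $\beta$, and $\Psi=e^{im\theta}\psi$, we obtain
\begin{equation}\label{Qdot}
	\dot Q(\Phi,\Psi)=im\int_O\big\langle\beta,\ \bar\psi D\varphi-\varphi\overline{D\psi}\big\rangle\,d\mu,
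	\qquad
	\dot Q(\Phi,\Phi)=-2m\int_O\langle\beta,j\rangle\,d\mu,
\end{equation}
where $d\mu=2\pi w\,dt\,dx$.

By unique continuation \cite{Ar}, an eigenfunction is nonzero on a dense open set. There we define
\begin{equation}\label{v}
	v=\frac{j}{|\varphi|^2}=d\arg\varphi-m\gamma,\qquad\text{so that}\qquad dv=-mF .
\end{equation}
In particular $j$ does not vanish identically on $O$. We will use the following consequence of \eqref{v} twice. If $\varrho$ is a real function on an open set, then
\begin{equation}\label{key}
	d(\varrho v)=0\quad\text{and}\quad v\wedge F\neq0\text{ everywhere}\qquad\Longrightarrow\qquad\varrho=0,
\end{equation}
because $v\wedge d(\varrho v)=-m\varrho\,v\wedge F$.

Suppose that $\lambda$ is a simple eigenvalue on $\cH_m$, with $(\Phi,\Phi)_0=1$. We normalize the perturbed eigenfunctions so that their inner product with $\Phi$ equals one. Differentiating \eqref{weak} gives $\dot\lambda=\dot Q(\Phi,\Phi)$ and
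\begin{equation}\label{Phidot}
	Q(\dot\Phi,\Xi)-\lambda(\dot\Phi,\Xi)_0=-\dot Q(\Phi,\Xi)+\dot\lambda(\Phi,\Xi)_0\quad\text{for all }\Xi\in\cH_m,
	\qquad(\dot\Phi,\Phi)_0=0 .
\end{equation}

\begin{lemma}\label{lem:alpha}
For generic $\alpha$ the following statements hold for every $m\geq1$ and every eigenvalue $\lambda$ on $\cH_m$.
\begin{enumerate}
\item[(i)] The eigenspace of $\lambda$ in $\cH_m$ has complex dimension one.
\item[(ii)] The three-form $j\wedge F$ of its eigenfunction is not identically zero on $O$.
\item[(iii)] $\lambda$ is not an eigenvalue on $\cH_{m'}$ for any $m'\geq0$ with $m'\neq m$.
\end{enumerate}
\end{lemma}

\begin{proof}
For eigenvalues with given indices these conditions are open, so again we only prove density.

(i) Let $\Phi$ and $\Psi$ be orthonormal eigenfunctions with the same eigenvalue. Suppose $\dot Q(\Phi,\Psi)=0$ for every $\beta$. By \eqref{Qdot} we then have $D\varphi/\varphi=\overline{D\psi/\psi}$ where $\varphi\psi\neq0$. The forms \eqref{v} of $\varphi$ and $\psi$ are therefore opposite. Both have exterior derivative $-mF\neq0$, which is a contradiction. So some $\beta$ splits the eigenvalue, and finitely many small perturbations make it simple.

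(ii) Suppose that $\lambda$ is simple and $j\wedge F\equiv0$ on $O$ for all $\alpha$ in an open set. Differentiating at one such $\alpha$ gives $j\wedge d\beta=-\dot j\wedge F$, where
\[
	\dot j=\im\big(\overline{\dot\varphi}\,D\varphi+\bar\varphi D\dot\varphi\big)-m|\varphi|^2\beta .
\]
Since $\varphi$ and $D\varphi$ are bounded on $O$, equation \eqref{Qdot} gives $|\dot Q(\Phi,\Xi)|\leq C\|\beta\|_{L^2}\|\Xi\|_{H^1}$. The Fredholm alternative, applied to \eqref{Phidot}, then gives $\|\dot\Phi\|_{H^1}\leq C\|\beta\|_{L^2}$. Hence
\[
	\|j\wedge d\beta\|_{L^2(O)}\leq C\|\beta\|_{L^2(O)} .
\]
Take $\beta=n^{-1}\chi\sin(n\ell)\,\beta_0$, where $\chi\in C_c^\infty(O)$, the function $\ell$ is linear and $\beta_0$ is a constant one-form. Letting $n\to\infty$ we find that $\chi\,j\wedge d\ell\wedge\beta_0=0$. Since $\dim O\geq3$, it follows that $j\equiv0$ on $O$, contradicting \eqref{v}.

(iii) The eigenvalues on $\cH_0$ form a countable set that does not depend on $\alpha$. Each of them can be avoided, because $j\not\equiv0$ means that $\dot\lambda\neq0$ for some $\beta$.

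Now let $m'\geq1$, and suppose that simple eigenvalues on $\cH_m$ and $\cH_{m'}$ coincide on an open set of parameters, on which we may assume that (ii) holds. We mark the quantities belonging to the second eigenfunction with a prime. Comparing derivatives in \eqref{Qdot} gives $mj=m'j'$ on $O$. On an open set where $\varphi\varphi'\neq0$ and $v\wedge F\neq0$, this says that
\[
	\frac{v'}{m'}=\varrho\,\frac vm,\qquad\varrho=\frac{m^2|\varphi|^2}{m'^2|\varphi'|^2}.
\]
Both $v/m$ and $v'/m'$ have exterior derivative $-F$, so $(\varrho-1)v$ is closed, and $\varrho=1$ by \eqref{key}. Thus $|\Phi'|$ is a constant multiple of $|\Phi|$ on this set, and $v'/m'=v/m$. The real part of the eigenvalue equation is
\[
	\frac{\Delta|\Phi|}{|\Phi|}+\kappa\lambda=|d\arg\Phi|^2=m^2\big(|v/m|^2+f^{-2}\big).
\]
Comparing it with the same equation for $\Phi'$ gives $m=m'$.
\end{proof}

We next show that varying $\alpha$ in $O$ moves an eigenfunction as freely as the symmetry allows, at every point of $M^\circ$. The argument is of the type introduced by Uhlenbeck \cite{U}. For $z\in M^\circ$, let $\cJ_z$ be the space of $1$-jets at $z$ of smooth functions of weight $m$.

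\begin{lemma}\label{lem:jets}
Suppose $\lambda$ satisfies {\rm(i)} and {\rm(ii)} of Lemma \ref{lem:alpha}, and let $z\in M^\circ$. Then the real-linear map that takes $\beta$ to the $1$-jet of $\dot\Phi$ at $z$ is onto $\cJ_z$.
\end{lemma}

\begin{proof}
If not, there is a nonzero complex-linear functional $s$ on $\cJ_z$ such that $\re s(\dot\Phi)=0$ for all $\beta$. Let $\langle\cdot,\cdot\rangle$ denote the inner product of $L^2(M)$, and put $H=-\Delta-\kappa\lambda$. For $\Psi\in C_c^\infty(M^\circ)$ of weight $m$, let $R\Psi\in\cH_m$ be the unique solution of
\[
	Q(R\Psi,\Xi)-\lambda(R\Psi,\Xi)_0=\langle\Psi,\Xi\rangle-\langle\Psi,\Phi\rangle(\Phi,\Xi)_0\quad\text{for all }\Xi\in\cH_m,
	\qquad(R\Psi,\Phi)_0=0 .
\]
By interior regularity, the formula $s(R\Psi)=\langle\Psi,G\rangle$ defines a distribution $G$ of weight $m$ on $M^\circ$. For a test function $\Xi$ of weight $m$ we have $RH\Xi=\Xi-\kappa\langle\Xi,\Phi\rangle\Phi$, and hence
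\begin{equation}\label{green}
	HG=\tilde s-\kappa\,\overline{s(\Phi)}\,\Phi .
\end{equation}
Here $\tilde s$ is the distribution obtained by projecting a test function onto weight $m$ and applying $s$. It is nonzero, has order at most one, and is supported on the orbit $Z$ of $z$. In particular, $G$ is smooth away from $Z$.

Choose a ball $O'\subset O$ on which $\varphi\neq0$ and $v\wedge F\neq0$, such that $O'\times S^1$ is disjoint from $Z$. Let $\beta$ be supported in $O'$. Integrating by parts in \eqref{Qdot}, we can write $\dot Q(\Phi,\Xi)=\langle\Psi_\beta,\Xi\rangle$ for a test function $\Psi_\beta$ of weight $m$ supported over $O'$. By \eqref{Phidot} we have $\dot\Phi=-R\Psi_\beta$, and therefore
\[
	0=\re s(\dot\Phi)=-\re\dot Q(\Phi,G).
\]
Write $G=(\varrho+i\vartheta)\Phi$ over $O'$, with $\varrho$ and $\vartheta$ real. Since $\beta$ is arbitrary, \eqref{Qdot} yields
\[
	2\varrho v+d\vartheta=0\qquad\text{on }O'.
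\]
By \eqref{key}, $\varrho=0$, and so $\vartheta$ is constant.

The distribution $G'=G-i\vartheta\Phi$ thus vanishes over $O'$. Restricting \eqref{green} to this set shows that $\kappa s(\Phi)=0$, so $HG'=\tilde s$ on $M^\circ$. The set $M^\circ\setminus Z$ is connected, so by unique continuation $G'$ is supported on $Z$. But if a nonzero distribution is supported on a submanifold, applying $H$ raises its order in the normal directions by two. As $\tilde s$ has order at most one, we conclude that $G'=0$, and hence $\tilde s=0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:zeros}
For generic $\alpha$, every eigenfunction $\Phi$ of weight $m\geq1$ satisfies the hypotheses of Lemma \ref{lem:JZ}.
\end{lemma}

\begin{proof}
Fix $m$ and the index of the eigenvalue. We work in the dense open set of $\alpha$ for which Lemma \ref{lem:jets} applies.

Let $K\subset M^\circ\setminus E$ be compact. The condition that all zeros of $\Phi$ in $K$ are regular is open. The circle acts freely on $M^\circ\setminus E$, so a function of weight $m$ can take any value at a given point of $K$. By Lemma \ref{lem:jets} and compactness, there are $\beta_1,\ldots,\beta_n$ such that the map
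\[
	(\epsilon,z)\mapsto\Phi_{\alpha+\sum\epsilon_i\beta_i}(z)\in\bbC
\]
is a submersion near $\{0\}\times K$. By Sard's theorem, for almost every small $\epsilon$ all zeros in $K$ are regular. Hence, generically, the zero set of $\Phi$ in $M^\circ\setminus E$ is a closed submanifold of codimension two. Since $E$ has codimension at least two, $\{\Phi\neq0\}$ is connected.

To find a zero, let $T'\subset T\times J$ be a two-torus on which $x_1,x_2$ vary, $t=1/2$, and the other coordinates equal $1/4$. If $\Phi$ had no zeros over $T'$, then $m(\eta+\alpha)-d\arg\Phi$ would descend to a one-form on $T'$ with exterior derivative $mF$. This is impossible, because $\int_{T'}F=4\pi$. So $\Phi$ has a zero over $T'$. If it lies outside $E$ it is regular, and this is always the case when $r\geq2$.

If $r=1$, we must also consider the four orbits in $E$ that lie over $T'$. Let $z$ be a point on one of them, lying over $x=n/2$. In the coordinates $y=x-n/2$ and $\theta'=\theta+\pi\omega(n,y)$, the map $\rho^2$ is $(y,\theta',t)\mapsto(-y,\theta'+\pi,t)$. It preserves $e^{im\theta'}$ if $m$ is even, and $(y_1+iy_2)e^{im\theta'}$ if $m$ is odd. After a cutoff, the relevant function extends to a function of weight $m$ on $M$. Therefore the real polynomial
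\[
	|\Phi(z)|^2+\big(\det d_y\Phi(z)\big)^2
\]
in the $1$-jet of $\Phi$ is not identically zero on $\cJ_z$. By Lemma \ref{lem:jets}, it is nonzero for a dense open set of $\alpha$. For such $\alpha$, a zero at $z$ is also regular.
\end{proof}

\section{The nodal count}\label{sec:count}

We can now determine the nodal count of every eigenfunction.

\begin{theorem}\label{thm:main}
Let $d\geq4$ be even. In each of the three cases there are $B$ and $\alpha$ for which the metric \eqref{metric} has the following properties. Every eigenvalue has multiplicity at most two, and every real eigenfunction that is not radial has exactly two nodal domains. In particular:
\begin{itemize}
\item[(S)] $M$ is a compact $d$-manifold with connected boundary, and every nonconstant Steklov eigenfunction has exactly two nodal domains. Thus $\delta(\phi_k)=k-2$ for all $k\geq2$.
\item[(F)] $M$ is a complete $d$-manifold of finite volume, and every nonconstant $L^2$ eigenfunction of the Laplacian has exactly two nodal domains. The number of eigenvalues below $\lambda$ is at least $(1+o(1))\,c_d\vol(M)\lambda^{d/2}$, where $c_d$ is the constant in Weyl's law.
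\item[(C)] $M$ is a closed $d$-manifold, and every nonconstant Laplace eigenfunction has exactly two nodal domains, except for the multiples of $\cos nt$ with $n\geq2$, which have $n+1$.
\end{itemize}
\end{theorem}

\begin{proof}
Choose $B$ as in Lemma \ref{lem:B}, and then $\alpha$ as in Lemmas \ref{lem:alpha} and \ref{lem:zeros}. The second choice does not affect the problem on $\cH_0$.

Let $u$ be a real eigenfunction. Its Fourier components in $\theta$, and the Fourier components in $x$ of its invariant part, solve the corresponding problems with the same eigenvalue. By Lemma \ref{lem:B}(ii) and Lemma \ref{lem:alpha}(i) and (iii), one of the following holds:
\begin{enumerate}
\item[(a)] $u$ is radial, and the eigenvalue is simple;
\item[(b)] $u$ has the form \eqref{crossed} with $\xi\neq0$, and the eigenvalue is simple;
\item[(c)] $u=\re\Phi$ for an eigenfunction $\Phi$ of weight $m\geq1$, and the eigenvalue is double.
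\end{enumerate}

In case (b), put $b(t)=a(-t)$. By Lemma \ref{lem:B}(iii), $a$ and $b$ have no common zero in the interior of $J$. The function $|a|-|b|$ is odd, and by Lemma \ref{lem:B}(i) it is not identically zero, so it takes both signs. The linear map $x\mapsto(\xi\cdot x,A\xi\cdot x)$ is onto $\bbR^2$. Lemma \ref{lem:cross} therefore shows that the lift of $\{u>0\}$ to the interior of $\bbR^{2r}\times S^1\times J$ is connected, and hence so is $\{u>0\}$. In case (c), the set $\{u>0\}$ is connected by Lemmas \ref{lem:JZ} and \ref{lem:zeros}. In both cases the set is nonempty, and the same argument applies to $-u$. So $\nu(u)=2$.

The radial eigenfunctions are given by Lemma \ref{lem:radial}. In case (C), the function $|t|$ maps $M$ onto $[0,\pi]$ with connected fibers, so $\cos nt$ has $n+1$ nodal domains.

It remains to count the eigenvalues in case (F). The orthogonal complement of the radial functions is the direct sum of the spaces belonging to the problems $L_\xi$ and to the weights $m\neq0$. Each of these has discrete spectrum, bounded below by a fixed positive multiple of $|\xi|^2$ or $m^2$. The Laplacian therefore has discrete spectrum on this complement. The Dirichlet problem on $M_R=\{|t|\leq R\}$ has $(1+o(1))\,c_d\vol(M_R)\lambda^{d/2}$ eigenvalues below $\lambda$, of which $O(\lambda^{1/2})$ are radial. Extending the other eigenfunctions by zero, we apply the min-max principle on the complement and then let $R\to\infty$.
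\end{proof}

The three cases differ only in their radial functions. In case (S) these contribute one eigenvalue. In case (F) they contribute one eigenvalue together with the continuous spectrum. On a closed manifold they form a Sturm--Liouville problem, with infinitely many eigenfunctions and unbounded nodal count, whatever the choice of $w$. This is the one obstacle that our construction does not remove, and whether a closed manifold can have bounded nodal count remains open.

\begin{thebibliography}{99}

\bibitem{Ar} N.~Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

\bibitem{BCM} G.~Berkolaiko, G.~Cox, and J.~L. Marzuola, \emph{Nodal deficiency, spectral flow, and the Dirichlet-to-Neumann map}, Lett. Math. Phys. \textbf{109} (2019), 1611--1623.

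\bibitem{BKS} G.~Berkolaiko, P.~Kuchment, and U.~Smilansky, \emph{Critical partitions and nodal deficiency of billiard eigenfunctions}, Geom. Funct. Anal. \textbf{22} (2012), 1517--1540.

\bibitem{CJLS} D.~Cianci, C.~Judge, S.~Lin, and C.~Sutton, \emph{Spectral multiplicity and nodal sets for generic torus-invariant metrics}, arXiv:2207.14405.

\bibitem{CH} R.~Courant and D.~Hilbert, \emph{Methods of mathematical physics, Vol.~I}, Interscience, New York, 1953.

\bibitem{CJM} G.~Cox, C.~K. R.~T. Jones, and J.~L. Marzuola, \emph{Manifold decompositions and indices of Schr\"odinger operators}, Indiana Univ. Math. J. \textbf{66} (2017), 1573--1602.

\bibitem{EPP} A.~Enciso, A.~Pistoia, and L.~Provenzano, \emph{Nonexistence of Courant-type nodal domain bounds for eigenfunctions of the Dirichlet-to-Neumann operator}, arXiv:2404.07138.

\bibitem{GP} A.~Girouard and I.~Polterovich, \emph{Spectral geometry of the Steklov problem}, J. Spectr. Theory \textbf{7} (2017), 321--359.

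\bibitem{HO} T.~Hoffmann-Ostenhof, contribution to the problem session, in \emph{Geometric aspects of spectral theory}, Oberwolfach Rep. \textbf{9} (2012), no.~3, 2013--2076.

\bibitem{JZ16} J.~Jung and S.~Zelditch, \emph{Number of nodal domains and singular points of eigenfunctions of negatively curved surfaces with an isometric involution}, J. Differential Geom. \textbf{102} (2016), 37--66.

\bibitem{JZ20} J.~Jung and S.~Zelditch, \emph{Boundedness of the number of nodal domains for eigenfunctions of generic Kaluza--Klein $3$-folds}, Ann. Inst. Fourier (Grenoble) \textbf{70} (2020), 971--1027.

\bibitem{JZ22} J.~Jung and S.~Zelditch, \emph{$2$-nodal domain theorems for higher dimensional circle bundles}, arXiv:2207.13498.

\bibitem{K} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{L} H.~Lewy, \emph{On the minimum number of domains in which the nodal lines of spherical harmonics divide the sphere}, Comm. Partial Differential Equations \textbf{2} (1977), 1233--1244.

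\bibitem{P} \AA.~Pleijel, \emph{Remarks on Courant's nodal line theorem}, Comm. Pure Appl. Math. \textbf{9} (1956), 543--550.

\bibitem{U} K.~Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. \textbf{98} (1976), 1059--1078.

\end{thebibliography}

\end{document}
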